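\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\epr}{\hfill$\Box$}

\title{A short proof of the sample complexity of\\ multi-reference alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-reference alignment (MRA) asks for a signal in $\R^d$ given noisy copies of it, each moved by an unknown cyclic shift. Perry, Weed, Bandeira, Rigollet and Singer showed that at a high noise level $\sigma$, on the order of $\sigma^6\eps^{-2}$ copies are necessary and sufficient to recover a generic signal to accuracy $\eps$. We give a short, self-contained proof of this result. For the lower bound we compare the signals $(a,b,0,\dots,0)$ and $(b,a,0,\dots,0)$. For this pair, an explicit $2\times2$ determinant replaces the usual infinite series of moment tensors. The resulting bound, $d\sigma^6/(30\eps^2)$, is stronger than the original one by a factor of order $d$. For the upper bound we write the classical frequency marching estimator in closed form and control its error by one telescoping sum. This gives the original guarantees on sample size and running time without tensor decomposition or perturbation theory.

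\medskip
\noindent\emph{Key words and phrases:} multi-reference alignment, sample complexity, two-point method, bispectrum, frequency marching.
\end{abstract}

\section{Introduction}\label{sec:intro}

Averaging repeated measurements removes noise at a familiar price: the number of measurements must grow in proportion to the noise variance. The price can be far higher when each measurement has also been moved by a transformation that is not observed. This happens in cryo-electron microscopy, where a molecule is imaged in unknown orientations. In an experiment motivated by that application, Sigworth~\cite{Sig98} observed a cost that grows like the \emph{cube} of the noise variance.

Multi-reference alignment (MRA)~\cite{BCSZ14} is the standard model in which to study this effect. The data are
\begin{equation}\label{eq:model}
y_i=R_{\ell_i}\theta+\sigma\xi_i\,,\qquad i=1,\dots,n\,,
\end{equation}
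where $\theta\in\R^d$ is the unknown signal, $(R_\ell\theta)_j=\theta_{j+\ell}$ with indices modulo $d$, and $\sigma>0$ is known. The noise vectors $\xi_i\sim\cN(0,I_d)$ and the shifts $\ell_i$, which are uniform on $\ZZ_d$, are all independent. For a signal of unit norm, the signal-to-noise ratio is $\SNR=\sigma^{-2}$. A signal is \emph{generic} if none of its Fourier coefficients vanishes.

Perry, Weed, Bandeira, Rigollet and Singer~\cite{PWB19} proved that the sample complexity of MRA for generic signals is of order $1/\SNR^3$ at low $\SNR$. Their main theorem is a lower bound that applies to every estimator \cite[Theorem~1]{PWB19}, and they match it with an efficient algorithm \cite[Theorem~3]{PWB19}.

In this paper we prove both bounds from first principles, each in about a page. The main simplification is in the lower bound, where a suitable choice of signals reduces the argument to factoring a sum of five exponentials.

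\section{Overview}

We first describe the known proofs, and then say which of their steps are kept and which are removed.

\subsection{Existing methods}

The lower bound of~\cite{PWB19} applies Le Cam's two-point method~\cite{LC73} to two signals that differ in one Fourier phase. The work lies in bounding the divergence between the two resulting Gaussian mixtures, and it is done by a theorem of Bandeira, Rigollet and Weed~\cite{BRW17}. The proof of that theorem has four steps:
\begin{itemize}
\item[(i)] bound the $\chi^2$ divergence by a Gaussian integral;
\item[(ii)] expand this integral as an infinite series in the moment tensors of the two signals;
\item[(iii)] prove a Lipschitz estimate for the moment tensor of every order;
\item[(iv)] discard the orders at which the tensors agree, and sum the rest.
\end{itemize}
The later proofs that we know of also rest on an expansion. Abbe et al.~\cite{ABL19} expand the divergence in $1/\sigma$ and apply a Chapman--Robbins inequality. Their bound concerns consistent estimators, and its leading term already contains the factor $d$ that we obtain below. The moment expansion is applied to general groups in~\cite{BBK17}, and to a continuous model in high dimension in~\cite{DFZ22}. Balanov, Bendory and Edidin~\cite{BBE26} treat general latent-variable models by expanding the likelihood ratio.

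The upper bound of~\cite{PWB19} applies Jennrich's algorithm to the third moment tensor and invokes the robustness theorem of~\cite{GVX14}. An older and more elementary method is \emph{frequency marching}~\cite{Gia89,SG92}, which reads the Fourier phases one at a time from the bispectrum. Bendory et al.\ use a construction of this kind to show that bispectrum inversion is locally Lipschitz, with a radius and a constant that depend on the signal in an unspecified way \cite[Proposition~II.2 and Appendix~A]{BBM18}. Quantitative analyses in related models appear in \cite[Appendix~D]{ALS19} and in~\cite{DFZ22}. The latter obtains sharp rates, using a pilot estimator to resolve the multiples of $2\pi$ in the phases.

\subsection{Two spikes and one row of the bispectrum}

Our lower bound keeps the two-point method and step~(i), which comes from~\cite{BRW17} and uses a standard Gaussian identity (see~\cite{IS03}). It has no counterpart of steps (ii)--(iv). We take
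\begin{equation}\label{eq:pair}
\theta=(a,b,0,\dots,0)\,,\qquad \tau=(b,a,0,\dots,0)\,,\qquad a^2+b^2=1\,.
\end{equation}
These signals are mirror images, a classical ambiguity in phase retrieval. They overlap under only three shifts, so the Gaussian integral can be evaluated exactly. With $s=\sigma^{-2}$, it is a multiple of the determinant
\begin{equation}\label{eq:det}
\Delta=(e^{sa^2}-1)(e^{sb^2}-1)-(e^{sab}-1)^2\,.
\end{equation}
Both products equal $s^2a^2b^2$ to leading order, and their difference is at most $s^3b^2e^s$. The factor $s^3$ gives the dependence on $\sigma$, and the factor $b^2$ gives the dependence on $\eps$. The use of the pair~\eqref{eq:pair} together with the factorization~\eqref{eq:det} is, as far as we know, new.

For the upper bound we use frequency marching along a single row of the bispectrum, essentially as in \cite[Appendix~A]{BBM18}. The estimator is not new; what we add is a short analysis with explicit constants. The estimated phases are a linear function of the observed bispectrum phases. Under this function, errors are not amplified, and multiples of $2\pi$ turn into a cyclic shift. The error bound therefore holds for every data set, and there is no need to localize or to unwrap phases.

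\subsection{Relation to the original statements}

Theorem~\ref{thm:lower} below implies \cite[Theorem~1]{PWB19}, with the universal constant $C=1/10$ and with $c_d=1/(2d)$. Theorem~\ref{thm:upper} gives the sample size and running time of \cite[Theorem~3]{PWB19} under weaker hypotheses. It does so with a different estimator, and we make no claim about Jennrich's algorithm itself. We do not revisit the extensions in~\cite{PWB19} to heterogeneous samples and to non-generic signals.

\subsection{Notation}

Coordinates and frequencies are indexed by $\ZZ_d=\{0,\dots,d-1\}$, and $\one$ is the all-ones vector. With $\omega=e^{2\pi\ii/d}$, we normalize the Fourier transform as in~\cite{PWB19}:
\[
\hat\theta_k=\frac1d\sum_{j}\omega^{jk}\theta_j\,,\qquad\text{so that}\qquad
\|\theta\|_2=\sqrt d\,\|\hat\theta\|_2\,,\qquad
(\widehat{R_\ell\theta})_k=\omega^{-k\ell}\hat\theta_k\,.
\]
For real $\theta$, the coefficients $\hat\theta_k$ and $\hat\theta_{-k}$ are complex conjugates. Errors are measured by $\rho(\theta,\tau)=\min_\ell\|\theta-R_\ell\tau\|_2$.

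Let $\phi_u$ be the density of $\cN(u,\sigma^2I_d)$. One observation from~\eqref{eq:model} has law $P_\theta$ and density $p_\theta=\frac1d\sum_\ell\phi_{R_\ell\theta}$, and the whole sample has law $P_\theta^n$. For laws $P,Q$ with densities $p,q$, we write $\TV(P,Q)=\frac12\int|p-q|$ and $\chi^2(P\,\|\,Q)=\int(p-q)^2/q$. Finally, $\|X\|_{L^r}=(\E|X|^r)^{1/r}$ for a random variable $X$.

\section{Fundamental limitations}

This section states the lower bound and shows that it is not peculiar to sparse signals.

\subsection{Lower bounds for sample complexity}

Two generic signals are already enough to defeat every estimator.

\begin{theorem}\label{thm:lower}
Let $d\ge3$, $\sigma\ge1$ and $0<\eps\le1/4$, and suppose that
\[
n\le\frac{d\,\sigma^6}{30\,\eps^2}\,.
\]
For every estimator $\tilde\theta$ based on $n$ samples from~\eqref{eq:model}, there is a signal $\theta$ with $\|\theta\|_2=1$ and $\min_k|\hat\theta_k|\ge1/(2d)$ such that
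\[
P_\theta^n\big(\rho(\tilde\theta,\theta)\ge\eps\big)\ge1/4\,.
\]
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Every unit vector satisfies $\min_k|\hat\theta_k|\le1/d$, so the signals in the theorem are, within a factor of two, as far from being non-generic as possible.

\subsection{From two spikes to every generic signal}

Any generic signal can be obtained by filtering the first signal in~\eqref{eq:pair}, and filtering the observations cannot make a testing problem easier. This standard data-processing argument gives a local version of the lower bound. It is not needed for Theorem~\ref{thm:lower}.

\begin{corollary}\label{cor:local}
Let $d\ge3$, and let $x\in\R^d$ satisfy $0<\lambda\le d|\hat x_k|\le\Lambda$ for all $k$. Let $\sigma\ge2\Lambda$ and $0<\eps\le\lambda/6$. There is a signal $x'$ with the same Fourier moduli as $x$, and with $\rho(x,x')\le6\Lambda\eps/\lambda$, for which the following holds. If
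\[
n\le\frac{\lambda^2}{3840\,\Lambda^6}\cdot\frac{d\,\sigma^6}{\eps^2}\,,
\]
then for at least one of the signals $x$ and $x'$, any given estimator has error at least $\eps$ with probability at least $1/4$.
\end{corollary}

\section{Efficient recovery via frequency marching}

We now give an estimator that attains the rate $\sigma^6\eps^{-2}$. It uses the mean $\hat\theta_0$, the power spectrum $A_k$, and one row $B_j$ of the bispectrum:
\[
A_k=|\hat\theta_k|^2\quad(1\le k\le d-1)\,,\qquad
B_j=\hat\theta_1\hat\theta_j\hat\theta_{-1-j}\quad(1\le j\le d-2)\,.
\]
Writing $\hat y_{i,k}$ for the $k$th Fourier coefficient of $y_i$, we estimate these invariants by
\[
\tilde\mu=\frac1n\sum_{i=1}^n\hat y_{i,0}\,,\qquad
\tilde A_k=\frac1n\sum_{i=1}^n|\hat y_{i,k}|^2-\frac{\sigma^2}{d}\,,\qquad
\tilde B_j=\frac1n\sum_{i=1}^n\hat y_{i,1}\,\hat y_{i,j}\,\hat y_{i,-1-j}\,.
\]

\begin{lemma}\label{lem:moments}
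With $M=(\|\theta\|_2+2\sigma)/\sqrt d$, we have
\[
\|\tilde\mu-\hat\theta_0\|_{L^2}\le\frac{M}{\sqrt n}\,,\qquad
\|\tilde A_k-A_k\|_{L^2}\le\frac{M^2}{\sqrt n}\,,\qquad
\|\tilde B_j-B_j\|_{L^2}\le\frac{M^3}{\sqrt n}\,.
\]
\end{lemma}

\begin{proof}
Condition on the shifts. An observation satisfies $\hat y_k=\omega^{-k\ell}\hat\theta_k+\sigma\hat\xi_k$, where $\E[\hat\xi_k\hat\xi_{k'}]$ is $1/d$ if $k+k'=0$ in $\ZZ_d$ and is zero otherwise. Hence $\tilde\mu$ and $\tilde A_k$ are unbiased. In $\tilde B_j$, the indices $1$, $j$, $-1-j$ sum to zero, so the noiseless term is $B_j$. None of these indices is zero, so no two of them sum to zero, and the terms with two noise factors have mean zero. The terms with one or three noise factors have mean zero by symmetry. Thus $\tilde B_j$ is unbiased too.

Write $\hat\xi_k=U+\ii V$, where $U$ and $V$ are centered Gaussians whose variances sum to $1/d$. Then
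\[
\|\hat\xi_k\|_{L^6}^2=\|U^2+V^2\|_{L^3}\le\|U\|_{L^6}^2+\|V\|_{L^6}^2=15^{1/3}/d\le4/d\,,
\]
so $\|\hat y_k\|_{L^6}\le M$. By H\"older's inequality, a product of $r\le3$ Fourier coefficients of $y$ has variance at most $M^{2r}$. Averaging $n$ independent terms gives the claim.
\end{proof}

\subsection{Frequency marching in closed form}

The phase of $B_j$ relates the phase of $\hat\theta_{j+1}$ to those of $\hat\theta_j$ and $\hat\theta_1$. After $d-2$ steps we reach $\hat\theta_{d-1}$, the conjugate of $\hat\theta_1$, and this fixes the phase of $\hat\theta_1$ up to a multiple of $2\pi/d$. Solving the recursion gives the following procedure.

\medskip
\noindent\fbox{\parbox{.97\textwidth}{
{\bf Frequency marching} (after \cite{Gia89,SG92,BBM18}).

\smallskip
{\sf Input:} The statistics $\tilde\mu$, $\tilde A_1,\dots,\tilde A_{d-1}$ and $\tilde B_1,\dots,\tilde B_{d-2}$.

{\sf Output:} A vector $\tilde\theta\in\R^d$.
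\begin{itemize}
\item[$\blacktriangleright$] Let $\psi_j\in\R$ be any argument of $\tilde B_j$, with $\psi_j=0$ if $\tilde B_j=0$. For $1\le k\le d-1$, let $S_k=\sum_{j=1}^{k-1}\psi_j$.
\item[$\blacktriangleright$] Set $z_0=\tilde\mu$ and, for $1\le k\le d-1$,
\[
z_k=\sqrt{\max(\tilde A_k,0)}\;\exp\!\Big(\ii\big(\tfrac kdS_{d-1}-S_k\big)\Big)\,.
\]
\item[$\blacktriangleright$] Output the real part of the inverse Fourier transform of $z$.
\end{itemize}
}}
\medskip

\begin{theorem}\label{thm:upper}
Let $d\ge2$, $\sigma>0$ and $n\ge1$, and suppose that $\gamma=\min_{k\ne0}|\hat\theta_k|>0$. Then
\begin{equation}\label{eq:risk}
\E\,\rho(\tilde\theta,\theta)^2\le\frac{18\,\|\theta\|_2^2\,(\|\theta\|_2+2\sigma)^6}{d\,\gamma^6\,n}\,.
\end{equation}
In particular, let $\sigma>.1$, $\|\theta\|_2\le10$, $\eps>0$ and $\delta\in(0,1)$. Then $\rho(\tilde\theta,\theta)\le\eps$ with probability at least $1-\delta$ whenever
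\[
n\ge\frac{C\,\sigma^6\eps^{-2}}{d\,\gamma^6\,\delta}\,,
\]
where $C$ is a universal constant. Computing $\tilde\theta$ from the data takes $O(nd\log d)$ arithmetic operations and $O(d)$ evaluations of square roots, arguments and exponentials.
\end{theorem}

The proof is in Appendix~\ref{app:upper}. Since $\gamma\ge\min_k|\hat\theta_k|$, the required sample size is at most $\sigma^6\eps^{-2}\poly(d,1/\min_k|\hat\theta_k|,1/\delta)$, as in \cite[Theorem~3]{PWB19}. For signals of bounded norm, the elementary functions are needed only to $O(\log(d/\eps))$ digits, so the running time is within the bound $O(nd^3+d^3\poly(\log(1/\eps)))$ given there. The signal may have mean zero. The shifts may be arbitrary, provided that they are independent of the noise.

\section{Concluding remarks}

The $1/\SNR^3$ law for MRA follows from two finite computations: the determinant~\eqref{eq:det} and a telescoping sum of phases. The moment expansions of~\cite{BRW17,BBK17} are still needed for other groups and for non-generic signals, but the generic cyclic problem does not require them.

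We have not tried to optimize the dependence on the dimension. For unit signals with $\min_k|\hat\theta_k|\ge1/(2d)$ and a fixed failure probability below $1/4$, our two theorems place the sample complexity between constant multiples of $d\sigma^6\eps^{-2}$ and $d^5\sigma^6\eps^{-2}$. It would be interesting to reach rates that are sharp in $d$, like those of~\cite{DFZ22} for the continuous model, by an equally short argument.

\appendix

\section{Proof of lower bound}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $\theta$ and $\tau$ be the unit vectors~\eqref{eq:pair} with $b=\sqrt2\,\eps$ and $a=\sqrt{1-b^2}$. Then $b^2\le1/8$ and $a^2\ge7/8$, and both signals are generic:
\[
d|\hat\theta_k|=d|\hat\tau_k|=|a+b\omega^k|\ge a-b\ge1/2\,.
\]
Since $d\ge3$, the shifts $-1$, $0$ and $1$ are distinct, and the correlations are as follows.
\[
\begin{array}{c|cccc}
 & \ell=-1 & \ell=0 & \ell=1 & \text{other }\ell\\ \hline
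\ip{\theta}{R_\ell\theta}=\ip{\tau}{R_\ell\tau} & ab & a^2+b^2 & ab & 0\\
\ip{\theta}{R_\ell\tau} & b^2 & 2ab & a^2 & 0
\end{array}
\]
The largest entry of the last row is $a^2$, so $\rho(\theta,\tau)=\sqrt{2-2a^2}=2\eps$.

We next bound the divergence. Let $s=\sigma^{-2}\le1$ and $m=\frac{a+b}{d}\one$. The shifts of $\tau$ are unit vectors with average $m$, so the inequality of arithmetic and geometric means gives
\[
p_\tau\ge\prod_\ell\phi_{R_\ell\tau}^{1/d}=e^{-s(1-\|m\|_2^2)/2}\,\phi_m\ge e^{-s/2}\phi_m\,.
\]
If $u$ and $v$ are shifts of $\theta$ or of $\tau$, then $\ip um=\ip vm=\|m\|_2^2$, and completing the square gives
\[
\int\frac{\phi_u\phi_v}{\phi_m}=e^{s\ip{u-m}{v-m}}=e^{-s\|m\|_2^2}\,e^{s\ip uv}\,.
\]
Therefore
\[
\chi^2(P_\theta\,\|\,P_\tau)\le e^{s/2}\int\frac{(p_\theta-p_\tau)^2}{\phi_m}
=e^{s/2-s\|m\|_2^2}\cdot\frac2d\sum_\ell\Big(e^{s\ip{\theta}{R_\ell\theta}}-e^{s\ip{\theta}{R_\ell\tau}}\Big)\,.
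\]
We read the last sum from the table, factor it, and use $t\le e^t-1\le te^t$ for $t\ge0$:
\begin{align*}
e^{s(a^2+b^2)}+2e^{sab}-e^{sa^2}-e^{sb^2}-e^{2sab}
&=(e^{sa^2}-1)(e^{sb^2}-1)-(e^{sab}-1)^2\\
&\le s^2a^2b^2e^s-s^2a^2b^2\ \le\ s^3b^2e^s\,.
\end{align*}
Since $b^2=2\eps^2$ and $4e^{3/2}<18$, we obtain
\[
\chi^2(P_\theta\,\|\,P_\tau)\le\frac{18\,\eps^2}{d\,\sigma^6}\,.
\]

The rest is the two-point method. The quantity $1+\chi^2(P\,\|\,Q)=\int p^2/q$ is multiplicative over independent samples, and $n\chi^2(P_\theta\,\|\,P_\tau)\le3/5$ by the assumption on $n$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tv}
\TV(P_\theta^n,P_\tau^n)\le\tfrac12\sqrt{\chi^2(P_\theta^n\,\|\,P_\tau^n)}\le\tfrac12\sqrt{e^{3/5}-1}\le\tfrac12\,.
\end{equation}
Let $G$ be the event that $\rho(\tilde\theta,\theta)<\eps$. On $G$ we have $\rho(\tilde\theta,\tau)\ge\eps$ by the triangle inequality, so
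\[
P_\theta^n\big(\rho(\tilde\theta,\theta)\ge\eps\big)+P_\tau^n\big(\rho(\tilde\theta,\tau)\ge\eps\big)\ge1-P_\theta^n(G)+P_\tau^n(G)\ge1/2\,.
\]
One of the two probabilities on the left is thus at least $1/4$.
\epr

\subsection{Proof of Corollary~\ref{cor:local}}

Apply the preceding proof with accuracy $\eps_0=\sqrt2\,\eps/\lambda\le1/4$ and noise level $\sigma_0=\sigma/(2\Lambda)\ge1$. The assumption on $n$ reads $n\le d\sigma_0^6/(30\eps_0^2)$, so the resulting pair $\theta,\tau$ satisfies~\eqref{eq:tv} at noise level $\sigma_0$.

Let $H$ be the real matrix that multiplies the $k$th Fourier coefficient by $\hat x_k/\hat\theta_k$. It commutes with shifts, and $H\theta=x$. Since $1/2\le d|\hat\theta_k|\le\sqrt2$, its singular values lie in $[\lambda/\sqrt2,2\Lambda]$. Put $x'=H\tau$. Then $|\hat x'_k|=|\hat x_k|$ for all $k$, and $\rho(\theta,\tau)=2\eps_0$ gives $2\eps\le\rho(x,x')\le6\Lambda\eps/\lambda$.

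The matrix $\Sigma=\sigma^2I_d-\sigma_0^2HH^\top$ is positive semidefinite. Replace each observation $y$ by $Hy+\zeta$, with an independent $\zeta\sim\cN(0,\Sigma)$. This random map turns samples with signal $\theta$ or $\tau$ at noise level $\sigma_0$ into samples with signal $x$ or $x'$, respectively, at noise level $\sigma$. It cannot increase total variation, so $\TV(P_x^n,P_{x'}^n)\le1/2$. The claim follows as in the last step of the preceding proof.
\epr

\section{Proof of upper bound}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:upper}}

We write $\equiv$ for equality modulo $2\pi$. For $k\neq0$, let $\alpha_k$ be an argument of $\hat\theta_k$. Then $\alpha_1+\alpha_j-\alpha_{j+1}$ is an argument of $B_j$. Define the phase errors $\eta_j\in(-\pi,\pi]$ and their partial sums by
\[
\psi_j\equiv\alpha_1+\alpha_j-\alpha_{j+1}+\eta_j\,,\qquad E_k=\sum_{j=1}^{k-1}\eta_j\,.
\]
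The sum defining $S_k$ telescopes to $S_k\equiv k\alpha_1-\alpha_k+E_k$. Since $\alpha_{d-1}\equiv-\alpha_1$, there is an integer $\ell$ such that $S_{d-1}=d\alpha_1+E_{d-1}-2\pi\ell$. Hence
\[
\frac kdS_{d-1}-S_k\equiv\Big(\alpha_k-\frac{2\pi k\ell}{d}\Big)+\Big(\frac kdE_{d-1}-E_k\Big)\,.
\]
The first bracket is an argument of $(\widehat{R_\ell\theta})_k$. In the second, each $\eta_j$ has coefficient $k/d$ or $k/d-1$, both of modulus at most $1$. It follows that
\begin{equation}\label{eq:coef}
\big|z_k-(\widehat{R_\ell\theta})_k\big|\le\big||z_k|-|\hat\theta_k|\big|+|\hat\theta_k|\sum_{j=1}^{d-2}|\eta_j|\,,\qquad 1\le k\le d-1\,.
\end{equation}

For every data set, the errors on the right satisfy
\begin{equation}\label{eq:scalar}
\big||z_k|-|\hat\theta_k|\big|=\frac{|\max(\tilde A_k,0)-A_k|}{|z_k|+|\hat\theta_k|}\le\frac{|\tilde A_k-A_k|}{\gamma}\,,
\qquad
|\eta_j|\le\frac{\pi|\tilde B_j-B_j|}{\gamma^3}\,.
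\end{equation}
For the second inequality, note that $|B_j|\ge\gamma^3$ and that $\tilde B_j/B_j$ lies on the ray $\{re^{\ii\eta_j}:r\ge0\}$. The distance from $1$ to this ray is $|\sin\eta_j|$ if $|\eta_j|\le\pi/2$ and is $1$ otherwise. In both cases it is at least $|\eta_j|/\pi$.

Taking the real part does not increase the distance to the real vector $R_\ell\theta$. Parseval's identity, \eqref{eq:coef} and~\eqref{eq:scalar} therefore give
\[
\rho(\tilde\theta,\theta)\le\sqrt d\,\big\|z-\widehat{R_\ell\theta}\big\|_2
\le\sqrt d\,|\tilde\mu-\hat\theta_0|+\frac{\sqrt d}{\gamma}\sum_{k=1}^{d-1}|\tilde A_k-A_k|+\frac{\pi\|\theta\|_2}{\gamma^3}\sum_{j=1}^{d-2}|\tilde B_j-B_j|\,.
\]
Take $L^2$ norms and apply Lemma~\ref{lem:moments}. Since $\gamma\le\|\theta\|_2/\sqrt d\le M$,
\[
\|\rho(\tilde\theta,\theta)\|_{L^2}\le\frac{\|\theta\|_2}{\sqrt n}\Big(\frac M\gamma+(d-1)\frac{M^2}{\gamma^2}+\pi(d-2)\frac{M^3}{\gamma^3}\Big)\le\frac{(1+\pi)\,d\,\|\theta\|_2\,M^3}{\gamma^3\sqrt n}\,.
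\]
Squaring gives~\eqref{eq:risk}, because $(1+\pi)^2<18$.

If $\sigma>.1$ and $\|\theta\|_2\le10$, then $\|\theta\|_2+2\sigma\le102\sigma$, and the bound in probability follows from~\eqref{eq:risk} by Markov's inequality. Finally, the computation consists of $n+1$ fast Fourier transforms, $O(nd)$ further arithmetic operations, and $O(d)$ evaluations of elementary functions.
\epr

\newcommand{\etalchar}[1]{$^{#1}$}
\end{document}
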